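\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\begin{document}

\title{Maximal $1D$ topological conformal $\sigma$-models and the classification of $(k,n,n-k)$ superconformal $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $D$-module representations of the finite one-dimensional superconformal algebras induced by ${\cal N}=(p,q)$ pseudo-supersymmetry on $(k,n,n-k)$ supermultiplets, for all $p,q,k,n$ and the most general boost operator. The closure condition becomes a linear condition on the $sl(2)$ Casimir operator. For $p+q=5,7$ and $p+q>8$ only $osp(p,q|2)$ occurs, at scaling dimension $\pm\frac14$. For ${\cal N}=(4,4)$ all four superconformal algebras with eight supercharges occur. A single Lagrangian gives topological conformal $\sigma$-models invariant under $D(2,1;\alpha)$, $F(4)$, $sl(4|2)$, $osp(4|4)$ and $osp(4,4|2)$. With more than eight supercharges these supermultiplets admit no superconformal $\sigma$-model. For supermultiplets of any length $\ell$ we prove the sharp bound $p+q\leq4(\ell-1)$, valid for every algebra except $osp(p,q|2)$.
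\end{abstract}

\section{Introduction}

In this paper we solve the closure condition for superconformal $D$-module representations on all $(k,n,n-k)$ supermultiplets, in every signature ${\cal N}=(p,q)$. We also extend the $sl(2|1)$-invariant topological $\sigma$-models of Baulieu, Holanda and Toppan \cite{bht} to the largest number of supercharges that these supermultiplets allow. With $N=p+q$, the results are the following.

{\em i}) We list all $(k,n,n-k)$ representations. The supermultiplet need not be minimal and the boost operator $K$ need not be diagonal. Five signatures were examined in \cite{bht}, where only $k=0,8$ were reported to close for ${\cal N}=(4,4)$. We find that every $k\neq4$ closes in that signature, provided that the propagating and auxiliary fields span orthogonal subspaces.

{\em ii}) We construct topological conformal $\sigma$-models for ${\cal N}=(2,2)$, a problem left open in \cite{bht}, and for ${\cal N}=(4,4)$. We prove that none exists for $N\geq9$, in any signature.

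{\em iii}) A representation of length $\ell$ with $N>4(\ell-1)$ must have algebra $osp(p,q|2)$, even $\ell$, and lowest scaling dimension $\frac{3-\ell}{4}$. This determines the shortest representation of every complex superconformal algebra.

The closest earlier work, besides \cite{bht}, concerns positive supersymmetry. In \cite{kuto,khto} the closure condition was formulated and checked case by case, with $N\leq8$ and diagonal $K$. The relations $\alpha=(2-k)\lambda$ for $N=4$ and $\lambda=\frac1{k-4}$ for $N=8$ are due to those papers. The positive $N=8$ actions and their harmonicity condition are known \cite{ils}, as are their superconformal cases \cite{bikl,di,khto,top}. Our $N=8$ actions are split real forms of these, with a uniform derivation. The existence of off-shell $\sigma$-models with a non-trivial metric for $N\geq9$ was raised in \cite{top2}; see \cite{pss,bks} for special cases. We settle it here for superconformal $(k,n,n-k)$ supermultiplets. The $N>8$ models of \cite{ks} are not built from such supermultiplets.

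We also use some known ideas: the link between supermultiplets and Clifford modules \cite{pato}, and the encoding of exceptional superconformal algebras by a four-form \cite{est}. Higher-spin $N=4$ supermultiplets are familiar from harmonic superspace \cite{il}, and the examples in Appendix {\bf B} are oscillator representations \cite{bg,gs}.

Our terminology is as follows. The supercharges $Q_v$ are labeled by $v\in V={\mathbb R}^{p,q}$ and satisfy
\begin{equation}\label{susy}
\{Q_u,Q_v\}=2(u,v)H,\qquad [H,Q_v]=0 .
\end{equation}
A supermultiplet of length $\ell$ is a finite-dimensional space $S$ of component fields with scaling dimensions $\lambda_i=\lambda+\frac i2$, $0\leq i\leq\ell-1$, the two extreme values being present. The fields with even $i$ span $S_0$ (bosons), those with odd $i$ span $S_1$ (fermions). The parity operator $P$ is $+1$ on $S_0$ and $-1$ on $S_1$. A $(k,n,n-k)$ supermultiplet has $k$ propagating bosons $x$, $n$ fermions $\psi$ and $n-k$ auxiliary fields $g$, of dimensions $\lambda$, $\lambda+\frac12$, $\lambda+1$. We allow $k=0$ and $k=n$, so this covers all $\ell\leq3$. All representations are linear and homogeneous.

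The complex finite simple Lie superalgebras with even part $sl(2)\oplus R$ and odd part made of $N$ doublets of $sl(2)$ are \cite{kac,vp}
\begin{equation}\label{list}
\begin{array}{lll}
osp(N|2), & & R=so(N),\\
sl(r|2),\ r\geq3, & N=2r, & R=gl(r),\\
osp(4|2r),\ r\geq2, & N=4r, & R=sp(1)\oplus sp(r),\\
F(4), & N=8, & R=so(7),\\
G(3), & N=7, & R=g_2,
\end{array}
\end{equation}
together with $psl(2|2)$ and $D(2,1;\alpha)$ at $N=4$. Here $sp(r)$ has rank $r$. The superalgebra $B(1,2)$ mentioned in \cite{bht} is absent because its odd part consists of triplets.

Section {\bf 2} turns the closure condition into linear algebra. Section {\bf 3} constructs the $\sigma$-models. Section {\bf 4} contains the classification and the obstruction for $N\geq9$, and Section {\bf 5} treats arbitrary length. Two Fierz identities are proved in Appendix {\bf A}. The shortest representations are built in Appendix {\bf B}.

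\section{Symmetry algebra of the $D$-module reps}

\subsection{The generators}

Let $\Lambda$ be the diagonal matrix of scaling dimensions and set
\[
H=\partial_t,\qquad D=t\partial_t+\Lambda .
\]
The $Q_v$ are odd matrix differential operators satisfying (\ref{susy}) and $[Q_v,D]=\frac12Q_v$. The boost $K$ is any even matrix differential operator with $[H,K]=2D$ and $[K,D]=-K$. This is the parabolic realization. The hyperbolic one follows by a similarity transformation and a change of time \cite{pap,hoto}.

An operator $O$ commuting with $H$ has constant coefficients. If also $[O,D]=d\,O$, we say that it has degree $d$, and its entries are $\hat O_{ab}\,\partial_t^{\Lambda_a-\Lambda_b+d}$. At given $d$ it is therefore fixed by its {\em symbol} $\hat O$, obtained by replacing $\partial_t$ with $1$. The symbols $\gamma_v=\hat Q_v$ satisfy $\gamma_v^2=(v,v)$, so $S$ is a graded Clifford module.

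The most general boost and the corresponding Casimir operator are
\begin{equation}\label{KC}
K=t^2\partial_t+2t\Lambda+\delta,\qquad C=D^2-D-KH=\Lambda^2-\Lambda-\delta\,\partial_t .
\end{equation}
Here $\delta$ has constant coefficients and degree $-1$, so it raises $\Lambda$ by at least $1$. Define $\bar Q_v$ and $R_{uv}$ by
\[
\bar Q_v=[K,Q_v],\qquad \{Q_u,\bar Q_v\}=-2(u,v)D-R_{uv}.
\]
From (\ref{KC}) we get $\bar Q_vH=-[C,Q_v]-(D-\frac14)Q_v$. Taking the anticommutator with $Q_u$ gives
\begin{equation}\label{RH}
R_{uv}H=\{Q_u,[C,Q_v]\}+\tfrac14[Q_u,Q_v].
\end{equation}
Thus $R_{uv}$ has constant coefficients and degree zero, and it is antisymmetric in $u,v$.

The representation is {\em superconformal} if $H,D,K,Q_v,\bar Q_v,R_{uv}$ span a Lie superalgebra. By degree counting this requires
\begin{equation}\label{clos}
[K,\bar Q_v]=0,\qquad [R_{uv},Q_w]\in\{Q_z: z\in V\}.
\end{equation}
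These conditions are also sufficient, as in \cite{khto}. The first gives $\{\bar Q_u,\bar Q_v\}=2(u,v)K$ and $[K,R_{uv}]=0$, and the Jacobi identities then close the remaining brackets. The first condition is automatic for $\ell\leq3$. Indeed $[K,\bar Q_v]$ commutes with $H$ and has degree $-\frac32$, so it raises $\Lambda$ by at least $\frac32$.

An ideal that is not contained in the span of the $R_{uv}$ contains $H$ or some $Q_v$, and is then the whole algebra. An ideal contained in that span is central. Hence the complexified algebra, modulo its centre, is simple and belongs to the list above. We name algebras modulo their centre.

\subsection{The closure condition}

For a matrix $X$ of parity $|X|$ set
\[
\iota_vX=\tfrac12\big(\gamma_vX-(-1)^{|X|}X\gamma_v\big),\qquad
\varepsilon_vX=\tfrac12\big(\gamma_vX+(-1)^{|X|}X\gamma_v\big).
\]
These operators obey $\{\iota_u,\iota_v\}=\{\varepsilon_u,\varepsilon_v\}=0$ and $\{\iota_u,\varepsilon_v\}=(u,v)$. So ${\rm End}(S)$ is a fermionic Fock space over the common kernel ${\cal A}$ of the $\iota_v$:
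\[
{\rm End}(S)=\bigoplus_{j=0}^N\wedge^jV\otimes{\cal A}.
\]
Here $\wedge^jV$ is spanned by the antisymmetrized products of $j$ gamma matrices. We call $j$ the {\em rank} and write $X_j$ for the components of $X$. The rank of a product is at most the sum of the ranks. Since $\iota_v(XP)=(\varepsilon_vX)P$ and $\varepsilon_v(XP)=(\iota_vX)P$, we also have
\begin{equation}\label{dual}
X_jP=(XP)_{N-j}.
\end{equation}

Taking symbols in (\ref{RH}) gives $\hat R_{uv}=-4\iota_u\iota_v\hat C+\frac14[\gamma_u,\gamma_v]$, whence
\begin{equation}\label{rho}
[\hat R_{uv},\gamma_w]=8\,\iota_w\iota_u\iota_v\hat C+(v,w)\gamma_u-(u,w)\gamma_v .
\end{equation}
The maps $\iota_w\iota_u\iota_v$ lower the rank by three and are jointly injective on each rank $j\geq3$. This proves the following criterion.

\medskip\noindent{\bf Closure criterion.} {\em The second condition in (\ref{clos}) holds if and only if
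\begin{equation}\label{crit}
\hat C=\varphi+(\text{terms of rank}\leq2),
\end{equation}
where $\varphi\in\wedge^4V$ is a four-form with scalar coefficients.}
\medskip

By (\ref{rho}), the image $R\subset so(V)$ of the $R_{uv}$ depends only on $\varphi$. It preserves $\varphi$, because $R_{uv}$ commutes with $C$. It is an ideal in the stabilizer of $\varphi$, because (\ref{rho}) is covariant. For $\varphi=0$ the algebra is $osp(p,q|2)$.

\section{Topological conformal $\sigma$-models with ${\cal N}=(2,2)$ and $(4,4)$}

\subsection{The supermultiplets}

Let $N=2,4,8$. Take $V$, $S_0$, $S_1$ to be three copies of the split complex numbers, split quaternions or split octonions, respectively. Set $\gamma_vs=vs$ on $S_0$ and $\gamma_vs=\bar vs$ on $S_1$. The norm gives scalar products $\langle\ ,\ \rangle$ on $S_0$ and $S_1$ for which
\begin{equation}\label{norm}
\langle\gamma_vs,s'\rangle=\langle s,\gamma_vs'\rangle,\qquad \gamma_v^2=(v,v).
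\end{equation}
The signature is $(\frac N2,\frac N2)$. In a null basis of $V$ all the $2N$ fermionic generators are nilpotent.

Choose a non-degenerate subspace $U\subset S_0$ of dimension $k\geq1$, with orthogonal projector $\Pi$. The fields are $x\in U$, $g\in U^\perp$ and $\psi\in S_1$. With $y=\dot x+g$, the transformations are
\[
Q_vx=\Pi\gamma_v\psi,\qquad Q_v\psi=\gamma_vy,\qquad Q_vg=(1-\Pi)\gamma_v\dot\psi ,
\]
so that $Q_vy=\gamma_v\dot\psi$. We take $\delta=0$ in (\ref{KC}).

\subsection{The invariant actions}

Let $e_i$ be a basis of $V$, with metric $\eta_{ij}$. Indices $a,b,c$ refer to $S_0$. Set $\chi_v=\gamma_v\psi$ and $M^{ab}=\eta^{ij}\chi^a_{e_i}\chi^b_{e_j}=-M^{ba}$. For a function $F(x)$, let $F_a$ and $F_{ab}$ be its derivatives, which vanish along $U^\perp$. Define
\begin{equation}\label{lag}
{\cal L}=F\big(\langle y,y\rangle+\langle\dot\psi,\psi\rangle\big)+\frac12F_aM^{ab}y_b+\frac1{6N}F_{ab}M^{ac}M^b{}_c .
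\end{equation}

\medskip\noindent{\bf Invariant actions.} {\em Let $\lambda\neq0$ be arbitrary for $N=2,4$. For $N=8$ let $k\neq4$ and $\lambda=\frac1{k-4}$. On the region $\langle x,x\rangle\neq0$ take
\begin{equation}\label{F}
F=|\langle x,x\rangle|^{-\frac{1+2\lambda}{2\lambda}} .
\end{equation}
Then $\int dt\,{\cal L}$ is invariant under all $Q_v$ and $K$, hence under the whole superconformal algebra.}
\medskip

To prove supersymmetry, introduce
\[
\Theta_v=F\langle y,\chi_v\rangle+\tfrac16F_aM^{ab}\chi_{v\,b},\qquad \theta=F_a\chi_v^a,\qquad\zeta=\langle y,\chi_v\rangle .
\]
By (\ref{norm}), the first term of $\Theta_v$ varies as
\[
Q_v\big(F\langle y,\chi_v\rangle\big)=\theta\zeta+(v,v)F\big(\langle y,y\rangle+\langle\dot\psi,\psi\rangle\big).
\]
For the second term we use the identities of Appendix {\bf A}:
\begin{align}
F_a\,Q_v\big(M^{ab}\chi_{v\,b}\big)&=3(v,v)F_aM^{ab}y_b-6\,\theta\zeta ,\label{f1}\\
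F_{ab}\,\chi_v^aM^{bc}\chi_{v\,c}&=\tfrac1N(v,v)F_{ab}M^{ac}M^b{}_c .\label{f2}
\end{align}
For $N=8$, (\ref{f2}) is proved for harmonic $F$. At $\lambda=\frac1{k-4}$ the function (\ref{F}) is $|\langle x,x\rangle|^{(2-k)/2}$, which is harmonic on $U$. The $\theta\zeta$ terms cancel, and we obtain
\begin{equation}\label{exact}
Q_v\Theta_v=(v,v)\,{\cal L}.
\end{equation}
Applying $Q_v$ gives $Q_v{\cal L}=\partial_t\Theta_v$ for $(v,v)\neq0$, and then for all $v$ by linearity. In terms of two nilpotent charges with $2(u,v)=1$, (\ref{exact}) reads ${\cal L}=Q_u\Theta_v+Q_v\Theta_u$.

For the boost, each field of dimension $\Delta$ transforms with $t^2\partial_t+2\Delta t$. In addition $Ky$ contains $2\lambda x$ and $K\dot\psi$ contains $(2\lambda+1)\psi$. With the choice (\ref{F}), every term of ${\cal L}$ has dimension $1$. Since $\langle\psi,\psi\rangle=0$ and $\langle x,g\rangle=0$,
\[
K{\cal L}=\partial_t(t^2{\cal L})+4\lambda F\langle x,\dot x\rangle+\lambda F_aM^{ab}x_b .
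\]
The function $F$ depends only on $\langle x,x\rangle$. So the second term is a total derivative, and the third vanishes by the antisymmetry of $M^{ab}$. This completes the proof.

For the hyperbolic model set $dt=e^{\mu\tau}d\tau$ and write each field as $e^{-\mu\Delta\tau}$ times a new one. The only effect on (\ref{lag}) is the shift $y\to y-\mu\lambda x$. Up to a total derivative,
\[
{\cal L}_{hyp}={\cal L}+\mu^2\lambda^2F\langle x,x\rangle .
\]

\subsection{The symmetry algebras}

For $N=2$ the algebra is $sl(2|1)$, and (\ref{F}) reproduces the two homogeneous prepotentials of \cite{bht}. The other algebras are identified in Section {\bf 4}.

For ${\cal N}=(2,2)$ we get $D(2,1;\alpha)$ with $\alpha=(2-k)\lambda$ when $k=1,3,4$, and a central extension of $psl(2|2)$ when $k=2$. For ${\cal N}=(4,4)$ the $R$-symmetry is $so(U)\oplus so(U^\perp)$:
\[
\begin{array}{c|c|c|l}
k&\lambda&\text{algebra}&R\\ \hline
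8&\frac14&osp(4,4|2)&so(4,4)\\
7,\ 1&\frac13,\ -\frac13&F(4)&so(4,3)\\
6,\ 2&\frac12,\ -\frac12&sl(4|2)&so(2)\oplus so(2,4)\ \text{ or }\ so(1,1)\oplus so(3,3)\\
5,\ 3&1,\ -1&osp(4|4)&so(3)\oplus so(1,4)\ \text{ or }\ so(2,1)\oplus so(2,3)
\end{array}
\]
The $k=2$ model is free and the others are interacting.

\section{SCA $D$-module reps for arbitrary ${\cal N}=(p,q)$}

On a $(k,n,n-k)$ supermultiplet $\delta$ is a constant matrix mapping $x$ to $g$. Let $Z$ be $-1$ on $x$ and $+1$ on $g$. By (\ref{KC}), the matrix $X=\hat C-\lambda^2+\frac14$ vanishes on $S_1$, and
\begin{equation}\label{Y}
X|_{S_0}=\tfrac14+Y,\qquad Y=\lambda Z-\delta,\qquad Y^2=\lambda^2,\qquad {\rm tr}\,Y=\lambda(n-2k).
\end{equation}

For $\lambda\neq0$, adding to $g$ a suitable linear function of $\dot x$ removes $\delta$. A supermultiplet with its boost is then the same as a graded Clifford module with a matrix $Y$ obeying $Y^2=\lambda^2$. The eigenspaces of $Y$ for $-\lambda$ and $+\lambda$ are the spaces of $x$ and $g$. The supercharges are $Q_v=A_v+B_v\partial_t$, where $A_v$ and $B_v$ are the parts of $\gamma_v$ that lower and raise $\Lambda$. For $\lambda=0$ one also chooses the space of the $g$, anywhere between the image and the kernel of $Y$.

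The vanishing of $X$ on $S_1$ means $X=XP$. By (\ref{dual}),
\begin{equation}\label{pair}
X_{N-j}=X_jP .
\end{equation}
By (\ref{crit}), closure means that $X_4=\varphi$ and that only the ranks $0,1,2,4$ are present. So $X_j\neq0$ requires both $j$ and $N-j$ to lie in $\{0,1,2,4\}$.

We solve these conditions over ${\mathbb C}$ and then impose reality. A real representation has real $\varphi$. Conversely, a complex solution with real $\varphi$ and $\lambda$ is a real solution with twice as many fields. For even $N$ we write $\Gamma$ for the volume element normalized by $\Gamma^2=1$; it is real for even $q$ and imaginary for odd $q$. With $\Delta_\pm$ the half-spin modules and $T_\pm$ multiplicity spaces,
\[
S_0=(\Delta_+\otimes T_+)\oplus(\Delta_-\otimes T_-),\qquad S_1=(\Delta_-\otimes T_+)\oplus(\Delta_+\otimes T_-).
\]

\subsection{Five or more supercharges}

\noindent{\bf Classification for $N\geq5$.} {\em The superconformal $(k,n,n-k)$ representations are exactly the direct sums, with common $\lambda$ and $\varphi$, of the following ones. A star means that the field content is doubled.}
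\[
\begin{array}{c|c|c|l}
\text{algebra}&\text{field content}&\lambda&(p,q)\\ \hline
osp(p,q|2)&(n,n,0),\ (0,n,n)&\frac14,\ -\frac14&\text{all}\\
sl(3|2)&(3,4,1),\ (1,4,3)&\frac12,\ -\frac12&(3,3),\,(6,0)^*,(4,2)^*,(2,4)^*,(0,6)^*\\
F(4)&(7,8,1),\ (1,8,7)&\frac13,\ -\frac13&(8,0),\,(4,4),\,(0,8)\\
sl(4|2)&(6,8,2),\ (2,8,6)&\frac12,\ -\frac12&(8,0),\,(4,4),\,(0,8),\,(6,2)^*,(2,6)^*\\
osp(4|4)&(5,8,3),\ (3,8,5)&1,\ -1&(8,0),\,(4,4),\,(0,8)
\end{array}
\]

In each case below $X$ lies in the algebra generated by the $\gamma_v$ and $P$. Hence any decomposition of $S$ into irreducible graded Clifford modules decomposes the representation.

\medskip\noindent{\bf - The cases $N=7$ and $N\geq9$}

No pair $(j,N-j)$ is allowed, so $X=0$ and $Y=-\frac14$. Then either $k=n$ and $\lambda=\frac14$, or $k=0$ and $\lambda=-\frac14$. Conversely $X=0$ is a solution for every $N$ and every Clifford module. Since $\varphi=0$, the algebra is $osp(p,q|2)$.

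\medskip\noindent{\bf - The case $N=5$}

Only the ranks $1$ and $4$ are allowed, so $X=\varphi(1+P)$ and $Y=2\varphi-\frac14$. In five dimensions a four-form is the volume element times a vector, and $\varphi^2$ is a scalar. The equation $Y^2=\lambda^2$ then makes $\varphi$ a scalar on $S_0$. Thus $X$ is a multiple of $1+P$, which has ranks $0$ and $5$ only. Hence $X=0$.

\medskip\noindent{\bf - The case $N=6$}

Only the ranks $2$ and $4$ are allowed, and again $Y=2\varphi-\frac14$. Restriction to $\Delta_+$ identifies $\wedge^4V$ with the traceless $4\times4$ matrices. On $\Delta_-\simeq\Delta_+^*$ a four-form acts by the transposed matrix.

So the solutions correspond to the $4\times4$ matrices $Y_0$ with ${\rm tr}\,Y_0=-1$ and $Y_0^2=\lambda^2$. The trace excludes $\lambda=0$. If $-\lambda$ has multiplicity $k_0$, it gives
\[
\lambda=\frac1{2(k_0-2)},\qquad k_0=0,1,3,4 .
\]
For $k_0=0,4$ we have $\varphi=0$. For $k_0=1,3$ the stabilizer of $\varphi$ is $gl(3)$, and the only algebra of (\ref{list}) that fits is $sl(3|2)$.

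If this $\varphi$ is real, the centre of its stabilizer is spanned by a real element of $so(p,q)$ with square $-1$ or $+1$. In the first case $p$ and $q$ are even, in the second $p=q=3$. Both possibilities occur, by Appendix {\bf B} with $r=3$. The half-spin modules are real for $(3,3)$ and complex for even $p,q$, which explains the doubling.

\medskip\noindent{\bf - The case $N=8$}

Only the rank $4$ is allowed, so $X=\varphi=\varphi P=(\varphi\Gamma)(\Gamma P)$. Here $\varphi\Gamma\in\wedge^4V$ and $\Gamma P\in{\cal A}$. If $\varphi\neq0$, then $\Gamma P$ must be a scalar. After fixing the sign of $\Gamma$, we have $T_-=0$ and $\varphi$ is self-dual.

Restriction to $\Delta_+$ identifies the self-dual four-forms with the traceless symmetric $8\times8$ matrices. So the solutions correspond to the symmetric matrices $Y_0=\varphi-\frac14$ with ${\rm tr}\,Y_0=-2$ and $Y_0^2=\lambda^2$. Again $\lambda\neq0$. These matrices are the orthogonal splittings $\Delta_+=U\oplus U^\perp$, with
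\[
\lambda=\frac1{k_0-4},\qquad k_0=\dim U\neq4 .
\]
The algebra $R$ is an ideal in the stabilizer $so(U)\oplus so(U^\perp)$. By (\ref{list}) its dimension is $28$, $21$, $16$ or $13$. This forces $R$ to be the whole stabilizer, and gives $osp(8|2)$, $F(4)$, $sl(4|2)$, $osp(4|4)$ for $\min(k_0,8-k_0)=0,1,2,3$.

A real non-zero self-dual form requires even $q$. For $(8,0)$, $(4,4)$ and $(0,8)$ the module $\Delta_+$ is real and any non-degenerate real $U$ can be used. For $(6,2)$ and $(2,6)$ it is quaternionic, so $k_0$ is even. The values $k_0=2,6$ share the same $\varphi$ and do occur, by Appendix {\bf B} with $r=4$.

\subsection{Four or fewer supercharges}

\noindent{\bf - The case $N=4$}

Write $\varphi=\kappa\Gamma$. By (\ref{pair}), $X_0=\kappa\Gamma P$, $X_1=X_3=0$, and $X_2$ is any even rank-two element vanishing on $S_1$. Therefore, on $\Delta_\pm\otimes T_\pm$,
\begin{equation}\label{Y4}
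Y=a_\pm+\sum_{i=1}^3\sigma_i\otimes J_i^\pm,\qquad a_\pm=-\tfrac14\pm2\kappa ,
\end{equation}
where the $\sigma_i$ are the Pauli matrices and the $J_i^\pm$ are arbitrary.

Up to terms of rank zero, $\hat R_{uv}=\frac14[\gamma_u,\gamma_v](1-8\kappa\Gamma)$. Compared with $osp(4|2)=D(2,1;-\frac12)$, the two $sl(2)$ factors of $so(4)$ are thus reweighted by $-4a_\pm$. The three $sl(2)$ factors of the algebra have weights $(2a_+,2a_-,1)$. This is $D(2,1;\alpha)$ with $\alpha=2a_+$, or equivalently $\alpha=2a_-$. It degenerates to $psl(2|2)$ when one of the $a_\pm$ vanishes.

The two chiralities decouple, so we drop the signs and set $\alpha=2a$. The equation $Y^2=\lambda^2$ is equivalent to
\[
[J_1,J_2]=2iaJ_3\ \text{ and cyclic},\qquad a^2+\sum_iJ_i^2=\lambda^2 .
\]
For $a\neq0$, the matrices $J_i/2a$ represent $sl(2)$ with a scalar Casimir. They form copies of a single spin $j\in\{0,\frac12,1,\ldots\}$. On each copy $Y$ has the eigenvalue $a(2j+1)$ with multiplicity $2j+2$, and $-a(2j+1)$ with multiplicity $2j$. The solutions are the sums of
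\begin{equation}\label{spinj}
(2j+2,\,4j+2,\,2j),\quad\alpha=-\frac{2\lambda}{2j+1};\qquad\quad
(2j,\,4j+2,\,2j+2),\quad\alpha=\frac{2\lambda}{2j+1}.
\end{equation}
For $a=0$ the solutions are the commuting triples with $\sum_iJ_i^2=\lambda^2$. The algebra is then $psl(2|2)$ with central charges $J_i$.

For even $q$ reality requires real $\kappa$, and all real $\alpha$ occur. For ${\cal N}=(2,2)$ the contents (\ref{spinj}) need no doubling, since $\Delta_\pm$ and the spin-$j$ modules are real. For odd $q$ the number $\kappa$ is imaginary, so $\lambda^2=a^2(2j+1)^2$ forces $\kappa=0$.

In the quaternionic supermultiplets of Section {\bf 3}, $Y=\lambda Z$ is symmetric on $S_0={\mathbb C}^2\otimes{\mathbb C}^2$. It is then a scalar plus terms $\sigma_i\otimes\sigma_j$, which is of the form (\ref{Y4}). The trace in (\ref{Y}) gives $\alpha=(2-k)\lambda$.

\medskip\noindent{\bf - The cases $N\leq3$}

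For $N=3$ we have $X=X_2(1+P)$. On $S_0={\mathbb C}^2\otimes T$ this gives $Y=-\frac14+\sum_i\sigma_i\otimes J_i$. The solutions are (\ref{spinj}) with $\alpha=-\frac12$, and the algebra is $osp(p,q|2)$. For $N\leq2$, condition (\ref{crit}) is empty and every $Y$ with $Y^2=\lambda^2$ gives $osp(p,q|2)$.

\subsection{Absence of $\sigma$-models for $N\geq9$}

Assign order $0$ to $x$, order $1$ to $\psi$ and order $2$ to $\partial_t$. A {\em $\sigma$-model Lagrangian} is an even, $t$-independent polynomial of order at most $4$ in $\psi$ and in the time derivatives of the fields. Its coefficients are smooth functions of $x$ on an open set.

\medskip\noindent{\bf Obstruction.} {\em Consider a superconformal $(k,n,n-k)$ supermultiplet with $N\geq9$ and $k\geq1$. Every $\sigma$-model action invariant under the $Q_v$ and $D$ has identically vanishing Euler--Lagrange expressions.}
\medskip

By the classification, $k=n$ and $\lambda=\frac14$, with $Q_vx=\gamma_v\psi$ and $Q_v\psi=\gamma_v\dot x$. Let $E_x$ and $E_\psi$ be the Euler--Lagrange expressions. Supersymmetry of the action gives
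\begin{equation}\label{EL}
Q_vE_\psi=\gamma_v^TE_x,\qquad Q_vE_x=\gamma_v^T\partial_tE_\psi .
\end{equation}
Invariance under $D$ gives $E_\psi$ the dimension $1-\frac34=\frac14$. Each of its monomials contains a fermion, of dimension at least $\frac34$. So all its coefficient functions are homogeneous of negative degree in $x$.

Suppose $E_\psi\neq0$. Let $e$ be its part with the largest number $m$ of factors $\psi,\dot x,\dot\psi,\ldots$. Since $E_\psi$ has order at most $3$, we have $m\leq3$. The only part of $Q_v$ that increases the number of factors is $d_v=(\gamma_v\psi)^a\partial/\partial x^a$, while $\partial_t$ increases it by at most one. By (\ref{EL}), $Q_uQ_vE_\psi$ is linear in $\partial_tE_\psi$. Its terms with $m+2$ factors must cancel, so
\begin{equation}\label{dd}
d_ud_v\,e=0\qquad\text{for all }u,v .
\end{equation}

This is a constant-coefficient linear system for the coefficient functions of $e$. Replace $\partial/\partial x$ by a complex covector $\xi\neq0$. Then $d_v$ becomes multiplication by the odd linear form $\xi(\gamma_v\psi)$. The complex vectors $v$ with $\xi\circ\gamma_v=0$ are null, so they form a subspace of dimension at most $N/2$. Hence at least five of these odd forms are independent. In an element annihilated by all their pairwise products, every monomial contains at least four of the five. This is impossible for $m\leq3$.

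So the matrix of the system (\ref{dd}) is injective at every $\xi\neq0$, and its maximal minors have no common zero except $\xi=0$. By the Nullstellensatz they generate an ideal containing all monomials in $\xi$ of some degree. Each maximal minor, as a differential operator, annihilates the coefficients of $e$. These coefficients are therefore locally polynomial. Being homogeneous of negative degree they vanish, a contradiction. Thus $E_\psi=0$, and (\ref{EL}) gives $E_x=0$.

\section{Supermultiplets of arbitrary length}

\noindent{\bf Length bound.} {\em If a superconformal representation of length $\ell$ has $N>4(\ell-1)$, then $\ell$ is even, $\lambda=\frac{3-\ell}4$, and the algebra is $osp(p,q|2)$.}
\medskip

By (\ref{KC}), $\hat C$ is block triangular with diagonal blocks $c_i=\lambda_i(\lambda_i-1)$. Define
\[
f_0(z)=\prod_{i\ {\rm even}}(z-c_i),\qquad f_1(z)=\prod_{i\ {\rm odd}}(z-c_i).
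\]
Then $f_0(\hat C)$ vanishes on $S_0$ and $f_1(\hat C)$ vanishes on $S_1$. By (\ref{crit}), a polynomial of degree $m$ in $\hat C$ has rank at most $4m$. Note that $c_0$ and $c_{\ell-1}$ are eigenvalues of $\hat C$. For $i\neq i'$, the equality $c_i=c_{i'}$ means $i+i'=2-4\lambda$.

Let $\ell=2m+1$, so that $N>8m$ and $f_1$ has degree $m$. In the identity $f_1(\hat C)=f_1(\hat C)P$, the left side has ranks at most $4m$. By (\ref{dual}) the right side has ranks at least $N-4m>4m$. Hence $f_1(\hat C)=0$ on all of $S$, and both $c_0$ and $c_{\ell-1}$ are roots of $f_1$. The first requires $2-4\lambda\leq\ell-2$ and the second $2-4\lambda\geq\ell$. So odd $\ell$ is impossible.

Let $\ell=2m$, so that $N>8m-4$ and both polynomials are monic of degree $m$. We have
\[
(f_0+f_1)(\hat C)=(f_1-f_0)(\hat C)\,P .
\]
The left side has ranks at most $4m$. The right side has ranks at least $N-4(m-1)>4m$. Both sides vanish, so $f_0(\hat C)=f_1(\hat C)=0$. Now $f_1(c_0)=0$ gives $2-4\lambda\leq\ell-1$, and $f_0(c_{\ell-1})=0$ gives $2-4\lambda\geq\ell-1$. Hence $\lambda=\frac{3-\ell}4$.

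The component of rank $4m$ of $f_0(\hat C)=0$ states that the exterior power $\varphi^{\wedge m}$ vanishes, where $4m<N$. For $m=1$ this is $\varphi=0$. For $m\geq2$ we have $N\geq13$, so the only alternatives to $osp(N|2)$ in (\ref{list}) are $sl(r|2)$ and $osp(4|2r)$. For these, $\varphi$ is a non-zero $R$-invariant four-form. The invariant forms of $gl(r)$ and of $sp(1)\oplus sp(r)$ are the cohomology rings of ${\mathbb{CP}}^r$ and ${\mathbb{HP}}^r$. They are generated by the K\"ahler form and by the quaternionic four-form \cite{kra}, respectively, whose powers are non-zero up to degree $N$. So $\varphi^{\wedge m}\neq0$, which excludes both algebras and proves the bound.

Appendix {\bf B} shows that the bound is attained for every $\ell\geq3$, and that $osp(p,q|2)$ occurs at every even $\ell$. Over ${\mathbb C}$ the minimal lengths are
\[
\begin{array}{c|c|c|c|c|c}
osp(N|2)&D(2,1;\alpha),\ psl(2|2)&sl(r|2)&osp(4|2r)&F(4)&G(3)\\ \hline
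2&2&\lceil r/2\rceil+1&r+1&3&4
\end{array}
\]
For $G(3)$ the lower bound comes from the case $N=7$ of Section {\bf 4}. It is attained by the $(1,7,7,1)$ representation of \cite{khto}.

\section{Conclusions}

The critical scaling dimensions found case by case in \cite{bht,kuto,khto} for $(k,n,n-k)$ supermultiplets all follow from the criterion (\ref{crit}) and the trace in (\ref{Y}). The same criterion gives every other $(k,n,n-k)$ representation and bounds the length of the longer ones.

The Lagrangian (\ref{lag}) extends the topological conformal $\sigma$-models of \cite{bht} from four to sixteen nilpotent fermionic generators. By the obstruction of Section {\bf 4}, sixteen is the maximum for $(k,n,n-k)$ supermultiplets.

We have not treated inhomogeneous or non-linear supermultiplets, nor listed all invariant actions for $N\leq8$. Our obstruction uses scale invariance, so it leaves open the question of \cite{top2} for non-conformal models.

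\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix A: two Fierz identities}

Let $s\in S_1$ be commuting and non-null. By (\ref{norm}), $\langle\gamma_us,\gamma_vs\rangle=(u,v)\langle s,s\rangle$. Since $\dim S_0=N$, the vectors $\gamma_{e_i}s$ form a basis of $S_0$, and
\begin{equation}\label{compl}
\eta^{ij}\langle\xi,\gamma_{e_i}s\rangle\langle\xi',\gamma_{e_j}s\rangle=\langle\xi,\xi'\rangle\langle s,s\rangle\qquad(\xi,\xi'\in S_0).
\end{equation}
By continuity this holds for all $s$.

Let $\xi$ be the gradient of $F$ and put $h(s)=\langle\xi,\gamma_vs\rangle$. Define the trilinear forms
\begin{align*}
W(s_1,s_2,s_3)&=\tfrac12\eta^{ij}\langle\xi,\gamma_{e_i}s_2\rangle\langle\gamma_vs_1,\gamma_{e_j}s_3\rangle-(s_2\leftrightarrow s_3),\\
\Omega(s_1,s_2,s_3)&=W(s_1,s_2,s_3)-h(s_2)\langle s_1,s_3\rangle+\langle s_1,s_2\rangle h(s_3).
\end{align*}
Polarize (\ref{compl}) in $s$ and then set $\xi'=\gamma_vs$. This gives
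\[
W(s,s_2,s)=h(s_2)\langle s,s\rangle-h(s)\langle s,s_2\rangle .
\]
So $\Omega$ vanishes for $s_1=s_3$. It is antisymmetric in $s_2,s_3$, hence totally antisymmetric.

On the anticommuting field we have $\Omega(\psi,\psi,\psi)=F_aM^{ab}\chi_{v\,b}$. Varying the three fermions gives $3\,\Omega(\gamma_vy,\psi,\psi)$, and
\[
\Omega(\gamma_vy,\psi,\psi)=(v,v)F_aM^{ab}y_b-\theta\zeta+\zeta\theta .
\]
This proves (\ref{f1}).

The two sides of (\ref{f2}) are quadratic forms in $v$ with the same trace, by the definition of $M^{ab}$. It remains to show that the traceless part of the left side vanishes. That part is an equivariant map
\[
{\rm Sym}_0^2V\otimes{\rm Sym}^2S_0\longrightarrow\wedge^4S_1 ,
\]
evaluated on $F_{ab}$. Here ${\rm Sym}^2_0$ denotes traceless symmetric tensors. For $N=2$ the target is zero.

For $N=4$ the construction is covariant under $SL(2)^3$. The spaces $V,S_0,S_1$ are the modules $(2,2,1)$, $(1,2,2)$, $(2,1,2)$. The target is trivial, while the source $(3,3,1)\otimes[(1,1,1)\oplus(1,3,3)]$ has no invariant. So the map vanishes.

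For $N=8$ and harmonic $F$, the tensor $F_{ab}$ lies in ${\rm Sym}^2_0S_0$. Write $35_V={\rm Sym}_0^2V$ and $35_S={\rm Sym}_0^2S_0$. By triality $\wedge^4S_1=35_V\oplus35_S$. A non-zero map would require $35_S\subset35_V\otimes35_V$ or $35_V\subset35_S\otimes35_S$. But $35_S$ is the module of self-dual four-forms, which occurs in $V^{\otimes4}$ only in the totally antisymmetric part. This excludes the first inclusion, and triality excludes the second. This proves (\ref{f2}).

\section*{Appendix B: the shortest $D$-module reps}

Let $S$ be a complex Clifford module. Suppose that $\Lambda$ is such that $\gamma_v=A_v+B_v$, where $A_v$ lowers and $B_v$ raises $\Lambda$ by $\frac12$. Set $Q_v=A_v+B_v\partial_t$ and $\delta=0$. Then $\bar Q_v=-tQ_v-2B_v\Lambda$. The operator $[K,\bar Q_v]$ has constant coefficients and a left factor $t$, so it vanishes. Only (\ref{crit}) has to be checked, with $\hat C=\Lambda^2-\Lambda$.

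\medskip\noindent{\bf - The algebras $sl(r|2)$, $r\geq3$}

Let $S$ be the Fock space of $r$ fermionic oscillators. Its number operator is $\nu=\frac r2+\omega$, with $\omega\in\wedge^2V$. Take
\[
\Lambda=\tfrac12\big(|\nu-\lfloor r/2\rfloor|+1\big),\qquad \hat C=\tfrac14\big((\nu-\lfloor r/2\rfloor)^2-1\big).
\]
Then (\ref{crit}) holds with $\varphi=\frac14\omega\wedge\omega$, and the length is $\lceil r/2\rceil+1$. The stabilizer of $\varphi$ is $gl(r)$. The only algebra of (\ref{list}) with $N=2r$ and $R\subset gl(r)$ is $sl(r|2)$, since in the others $R$ acts irreducibly on $V$.

For $p=q=r$ the form $\omega$ can be chosen real. For even $p,q$ it can be chosen imaginary. In both cases $\varphi$ is real.

\medskip\noindent{\bf - The algebras $osp(4|2r)$, $r\geq2$}

Let $V={\mathbb C}^2\otimes{\mathbb C}^{2r}$, let $S$ be its spinor module, and let $L_i\in\wedge^2V$ generate $sp(1)$. The spins $j$ occurring in $S$ are $0,\frac12,\ldots,\frac r2$. The $\gamma_v$ are doublets, so they change $j$ by $\pm\frac12$. Take
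\[
\Lambda=j+1,\qquad\hat C=\sum_iL_i^2 .
\]
Then (\ref{crit}) holds, $\varphi$ is the quaternionic four-form, and the length is $r+1$. The stabilizer of $\varphi$ is $sp(1)\oplus sp(r)$. By dimension, the only algebra of (\ref{list}) that fits is $osp(4|2r)$.

\medskip\noindent{\bf - The algebras $osp(p,q|2)$ at even length}

Tensor the $(n,n,0)$ representation at $\lambda=\frac14$ with $s$ copies of the defining representation of $osp(p,q|2)$. On the finite-dimensional factor let $H$ and $D$ act as matrices $H'$ and $D'$. Conjugation by $e^{tH'}$ restores $H=\partial_t$ and gives $D=t\partial_t+\Lambda+D'$. The eigenvalues of $D'$ range from $-\frac s2$ to $\frac s2$. So $\ell=2s+2$ and $\lambda=\frac14-\frac s2=\frac{3-\ell}4$.

\end{document}
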